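\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tti}{\widetilde t}

\begin{document}

\title[Sharp symbol regularity]{Sharp symbol regularity for pseudo-differential operators of type $(0,0)$ on Triebel-Lizorkin and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much smoothness in $x$ and in $\xi$, measured in product Besov spaces, a symbol of type $(0,0)$ needs for boundedness from $F_p^{s_1,q}$ to $F_p^{s_2,t}$ or from $B_p^{s_1,q}$ to $B_p^{s_2,t}$. The conditions are necessary and sufficient for all values of the parameters, endpoints included. This strengthens Park's theorems for $C^\infty$ symbols.
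\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write $\widehat f(\xi)=\int_{\R^d} f(x)e^{-2\pi ix\cdot\xi}dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Every tempered distribution $a$ on $\R^d\times\R^d$ defines an operator from the Schwartz space $S$ to $S'$ by
\[
T_{[a]}f(x)=\int_{\R^d}a(x,\xi)\widehat f(\xi)e^{2\pi ix\cdot\xi}d\xi .
\]
The symbol $a$ belongs to $\mathcal S^m_{0,0}$ if it is smooth and all its derivatives are $O(\langle\xi\rangle^m)$. For $m\le-d|1/2-1/p|$ such operators are bounded on the local Hardy space $h^p$; see \cite{CV,Mi,PS}. Park \cite{Park} proved the following extensions, in which $0<p,q,t\le\infty$, $s_1,s_2\in\R$ and $a\in\mathcal S^m_{0,0}$.

\begin{thmA}
$T_{[a]}:F_p^{s_1,q}\to F_p^{s_2,t}$ is bounded if $m-s_1+s_2<-d|1/2-1/p|$. Equality is allowed provided that $p\le t$ in case $p\le2$, and $q\le p$ in case $p\ge2$.
\end{thmA}

\begin{thmB}
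$T_{[a]}:B_p^{s_1,q}\to B_p^{s_2,t}$ is bounded if $m-s_1+s_2<-d|1/2-1/p|$. Equality is allowed provided that $q\le t$.
\end{thmB}

The order $m$ cannot be raised \cite{Park}. We optimize the other hypothesis, the smoothness of the symbol. Let $\lambda,\mu\in\R$ and $0<r,v\le\infty$, and let $\Lambda_j$ be the Littlewood-Paley operators of Section \ref{prelim}. The class $\mathcal S^m_{0,0}(\lambda,\mu;r,v)$ consists of all $a$ with
\[
\|a\|:=\Big\|\Big\{\big\|\big\{2^{j\lambda+l\mu}\|\Lambda_j^x\Lambda_l^\xi(\langle\xi\rangle^{-m}a)\|_{L^\infty}\big\}_{l\ge0}\big\|_{\ell^v}\Big\}_{j\ge0}\Big\|_{\ell^r}<\infty .
\]
So $a$ has $\lambda$ derivatives in $x$ and $\mu$ derivatives in $\xi$. All these classes contain $\mathcal S^m_{0,0}$, and $r=v=\infty$ gives the product H\"older-Zygmund classes. Put
\[
\alpha=d/\min(p,2),\qquad\beta=d/\max(p,2).
\]

Miyachi \cite{Mi} identified $(\lambda,\mu)=(\beta,\alpha)$ as the smoothness threshold on $h^p$. Besov conditions at the threshold were studied by Sugimoto \cite{Su}, Boulkhemair \cite{Bo} and Tomita \cite{To}; in particular $r=v=1$ suffices on $L^2$. Kato \cite{Ka} reached the threshold for multilinear operators on $h^p$, with summability index $\min(1,p)$. Marschall \cite{Ma} gave sufficient conditions on Sobolev spaces, which for $p=2$ read $\lambda,\mu>d/2$ and $d/2-\lambda<s_2<\lambda$.

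To state the complete answer, set
\[
\tau=s_1-m-\alpha,\qquad\sigma=s_2-\tau .
\]
Park's order condition $m-s_1+s_2\le-d|1/2-1/p|$ is then $\sigma\le\beta$. Our basic conditions are
\begin{equation}\label{basic}
\sigma\le\beta,\qquad\mu\ge\alpha,\qquad\lambda\ge\max(s_2,-\tau,\sigma).
\end{equation}
Each of the five possible equalities brings a restriction on the summability indices. These involve
\[
v_0=\begin{cases}p,&p<2,\\1,&p\ge2,\end{cases}\qquad
r_0=\begin{cases}p,&2<p<\infty,\ \text{ or }\ p<1\text{ and }\mu=\alpha,\\1,&\text{otherwise,}\end{cases}
\]
\[
\tq=\begin{cases}p,&p<2,\\\infty,&p=\infty\text{ and }\mu=\alpha,\\\max(q,2),&\text{otherwise,}\end{cases}\qquad
\tti=\begin{cases}\min(p,t),&p\le2\text{ and }\mu=\alpha,\\t,&\text{otherwise.}\end{cases}
\]
In the next four theorems $0<p,q,t,r,v\le\infty$ and $m,s_1,s_2,\lambda,\mu\in\R$ are arbitrary.

\begin{theorem}\label{main}
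Let $1/u=1/r+1/\tq$. Assume \eqref{basic} and all of the following.
\begin{enumerate}
\item If $\sigma=\beta$, then $p\le t$ in case $p\le2$, and $q\le p$ in case $p\ge2$; if also $\lambda=\beta$, then $r\le r_0$.
\item If $\mu=\alpha$, then $v\le v_0$.
\item If $\lambda=s_2$, then $r\le\tti$; if also $\tau=0$, then $p\le1$.
\item If $\lambda=-\tau$, then $u\le1$; if also $s_2=0$, then $t\ge2$.
\item If $\lambda=\sigma$, then $u\le\tti$; if also $u>p$, then either $\lambda<d/u$, or $\lambda=d/u$ and $u<t$.
\end{enumerate}
Then for every $a\in\mathcal S^m_{0,0}(\lambda,\mu;r,v)$ the operator $T_{[a]}$ extends to a map $F_p^{s_1,q}\to F_p^{s_2,t}$ of norm $\lesssim\|a\|$.
\end{theorem}

\begin{theorem}\label{main2}
Let $1/u=1/r+1/q$. Assume \eqref{basic} and all of the following.
\begin{enumerate}
\item If $\sigma=\beta$, then $q\le t$; if also $\lambda=\beta$, then $r\le r_0$.
\item If $\mu=\alpha$, then $v\le v_0$.
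\item If $\lambda=s_2$, then $r\le t$; if also $\tau=0$, then $q\le\min(1,p)$.
\item If $\lambda=-\tau$, then $u\le\min(1,p)$; if also $s_2=0$, then $t\ge\max(p,2)$.
\item If $\lambda=\sigma$, then $u\le t$.
\end{enumerate}
Then for every $a\in\mathcal S^m_{0,0}(\lambda,\mu;r,v)$ the operator $T_{[a]}$ extends to a map $B_p^{s_1,q}\to B_p^{s_2,t}$ of norm $\lesssim\|a\|$.
\end{theorem}

Every hypothesis is necessary.

\begin{theorem}\label{sharp}
If \eqref{basic} or one of (1)--(5) in Theorem \ref{main} fails, then for some $a\in\mathcal S^m_{0,0}(\lambda,\mu;r,v)$ there is no estimate $\|T_{[a]}f\|_{F_p^{s_2,t}}\le C\|f\|_{F_p^{s_1,q}}$, $f\in S$.
\end{theorem}

\begin{theorem}\label{sharp2}
If \eqref{basic} or one of (1)--(5) in Theorem \ref{main2} fails, then for some $a\in\mathcal S^m_{0,0}(\lambda,\mu;r,v)$ there is no estimate $\|T_{[a]}f\|_{B_p^{s_2,t}}\le C\|f\|_{B_p^{s_1,q}}$, $f\in S$.
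\end{theorem}

We record two special cases.

\begin{corollary}
In the equality case of Theorem A, the conclusion holds for all $a\in\mathcal S^m_{0,0}(\lambda,\mu;\infty,\infty)$ if and only if $\mu>\alpha$, $\lambda>\beta$ and $\beta-\lambda\le s_2\le\lambda$, where $s_2=\lambda$ is permitted only for $t=\infty$ and $s_2=\beta-\lambda$ only for $p\le1$.
\end{corollary}

\begin{corollary}\label{hp}
Let $0<p<\infty$ and $m=-d|1/2-1/p|$. All operators with symbols in $\mathcal S^m_{0,0}(\beta,\alpha;r,v)$ are bounded on $h^p$ if and only if
\[
r\le\min(1,p),\ v\le p\quad(p<2);\qquad r,v\le1\quad(p=2);\qquad r\le2,\ v\le1\quad(p>2).
\]
\end{corollary}

\begin{remark}
By Corollary \ref{hp}, the condition $r=v=1$ can be weakened on $L^p$ for every $p\in(1,\infty)$ other than $2$. This appears to be new as well. Some of the papers above also allow uniformly local $L^2$ norms of the symbol in place of $L^\infty$ norms. We do not treat those variants, nor the opposite order of summation in $j,l$ when $r\ne v$.
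\end{remark}

We decompose the symbol into pieces of compact spectrum, as in \cite{Bo}, and work with $L^2$ norms on unit cubes, as in \cite{KMT,Ka}. Two further ingredients handle the endpoints. Lemma \ref{tree} sums the pieces in $\xi$ with $\ell^p$ coefficients, where the triangle inequality would need $\ell^1$. Lemma \ref{key} bounds the output of the $j$-th piece in $x$ on every cube of side $2^{-j}$, which controls the overlap of different frequencies. It is combined with Garsia's inequality, which plays the part of the sharp maximal function in \cite{Park}.

Section \ref{prelim} collects the tools. Sections \ref{pf1} and \ref{pf2} prove Theorems \ref{main} and \ref{main2}, and Section \ref{pf3} contains the counterexamples.

We write $\D_k$ for the dyadic cubes of side $2^{-k}$, $\E_k$ for the operator of averaging over them, and $Q_\nu=\nu+[0,1)^d$ for $\nu\in\Z^d$. The spectrum of a function is the support of its Fourier transform. The letter $M$ denotes an arbitrarily large number. Series whose terms have geometrically decreasing quasi-norms are summed without comment.

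\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Fix $\phi_0\in S$ with $\widehat{\phi_0}=1$ for $|\xi|\le5/4$ and $\widehat{\phi_0}=0$ for $|\xi|\ge3/2$. For $k\ge1$ let $\widehat{\phi_k}=\widehat{\phi_0}(2^{-k}\cdot)-\widehat{\phi_0}(2^{1-k}\cdot)$. On $\{3/4\le2^{-k}|\xi|\le5/4\}$ we have $\widehat{\phi_k}=1$, and all other $\widehat{\phi_i}$ vanish. Put $\Lambda_kf=\phi_k*f$. The quasi-norms of $B_p^{s,q}$ and $F_p^{s,q}$ are those of $\{2^{ks}\Lambda_kf\}$ in $\ell^q(L^p)$ and $L^p(\ell^q)$, except that for $q<\infty$
\[
\|f\|_{F_\infty^{s,q}}=\sup_{i\ge0}\Big\|\E_i\sum_{k\ge i}|2^{ks}\Lambda_kf|^q\Big\|_\infty^{1/q}\le\|\{2^{ks}\Lambda_kf\}\|_{L^\infty(\ell^q)}.
\]
We use the following standard facts \cite{Tr,FJ}. The spaces increase with $q$, and for $\delta>0$
\[
B_p^{s+\delta,\infty}\subset B_p^{s,\min(p,q)}\subset F_p^{s,q}\subset B_p^{s,\max(p,q)}.
\]
The operator $\langle D\rangle^m$ lowers $s$ by $m$ isomorphically. The spaces have the Fatou property with respect to convergence in $S'$. Moreover $F_p^{0,2}=h^p$ for $p<\infty$, and $F_\infty^{0,2}=bmo$. Finally, if $V_k$ has spectrum in $\{|\xi|\approx2^k\}$, then
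\begin{equation}\label{annulus}
\Big\|\sum V_k\Big\|_{B_p^{s,t}}\lesssim\|\{2^{ks}V_k\}\|_{\ell^t(L^p)},\qquad
\Big\|\sum V_k\Big\|_{F_p^{s,t}}\lesssim\|\{2^{ks}V_k\}\|_{L^p(\ell^t)},
\end{equation}
where $p<\infty$ in the second inequality.

\subsection{Maximal inequalities}
The Hardy-Littlewood operator $\M$ on $\Z^d$ is bounded on $\ell^p$ for $p>1$. By the Fefferman-Stein inequality it is bounded on $\ell^p_\nu(\ell^q_k)$ for $1<p<\infty$, $1<q\le\infty$. By Peetre's theorem \cite{Tr}, $\Lambda_kf$ may be replaced by
\[
f_k^*(x)=\sup_y(1+2^k|y|)^{-M}|\Lambda_kf(x-y)|
\]
in the quasi-norm of $B_p^{s,q}$, and in that of $F_p^{s,q}$ when $p<\infty$.

\begin{lemma}\label{two}
Consider finite families of bounded nonnegative functions on a cube $Q_\nu$.

(i) Let $1\le\varrho<\theta<\infty$. If $\|G_h\|_\infty\le2^{hd/\theta}c_h$ and $\|G_h\|_\varrho\le2^{hd(1/\theta-1/\varrho)}c_h$, then $\|\sum_hG_h\|_\theta\lesssim\|c\|_{\ell^\theta}$.

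(ii) (Garsia \cite{Ga}) Let $1<\theta<\infty$. If $Y_k=\E_kY_k$ for $k\ge0$, then $\|\sum_kY_k\|_\theta\le\theta\|Z\|_\theta$, where $Z=\sup_{i\ge0}\sum_{k\ge i}\E_iY_k$.
\end{lemma}

\begin{proof}
Part (i) is the $J$-method description of $(L^\varrho,L^\infty)_{1-\varrho/\theta,\theta}=L^\theta$, with the $J$-functional evaluated at $2^{-hd/\varrho}$; see \cite{BL}. For (ii) let $\Sigma_i=\sum_{k\le i}Y_k$. Then
\[
\Sigma_\infty^\theta\le\theta\sum_kY_k\Sigma_k^{\theta-1}=\theta\sum_i(\Sigma_i^{\theta-1}-\Sigma_{i-1}^{\theta-1})\sum_{k\ge i}Y_k .
\]
After integration the inner sum may be replaced by its average $\E_i$. Thus $\int\Sigma_\infty^\theta\le\theta\int Z\Sigma_\infty^{\theta-1}$, and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Localization to unit cubes}
Fix $\omega\in C_c^\infty(B(0,1))$ with $\widehat\omega\ne0$ for $|\xi|\le2$, and let $\omega_k=2^{kd}\omega(2^k\cdot)$. Write $\Lambda_kf=\omega_k*g_k$, where $\widehat{g_k}=\widehat{\phi_k}\widehat f/\widehat{\omega_k}$, and set
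\begin{equation}\label{gamma}
\gamma_k(\nu)=2^{k(\tau+d/2)}\|g_k\|_{L^2(Q_\nu)},\qquad\Gamma_k=\|\gamma_k\|_{\ell^p(\Z^d)}.
\end{equation}

\begin{lemma}\label{input}
We have $\|\Gamma\|_{\ell^q}\lesssim\|f\|_{B_p^{\tau+\alpha,q}}$ and $\|\gamma\|_{\ell^p_\nu(\ell^{\tq}_k)}\lesssim\|f\|_{F_p^{\tau+\alpha,q}}$.
\end{lemma}

\begin{proof}
The function $g_k$ is the convolution of $\Lambda_kf$ with $2^{kd}\widetilde\omega(2^k\cdot)$ for a fixed $\widetilde\omega\in S$. Hence
\[
\|g_k\|_{L^2(Q_\nu)}\lesssim\sum_n\langle n\rangle^{-M}\|\Lambda_kf\|_{L^2(Q_{\nu+n})},
\]
and we may replace $g_k$ by $\Lambda_kf$. For $p\ge2$ we have $\alpha=d/2$ and $\tq\ge\max(q,2)$. The claims then follow from H\"older's inequality on $Q_\nu$ and the embedding $L^2(Q_\nu;\ell^{\tq})\subset\ell^{\tq}(L^2(Q_\nu))$.

Let $p<2$. For $I\in\D_k$ we have $\sup_I|\Lambda_kf|\lesssim\inf_If_k^*$. With $G_k=2^{k(\tau+\alpha)}f_k^*$ this gives
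\[
\gamma_k(\nu)\lesssim2^{-kd/p}\Big(\sum_{I\in\D_k,\,I\subset Q_\nu}\inf_IG_k^2\Big)^{1/2}\le\|G_k\|_{L^p(Q_\nu)},
\]
which proves the first claim. The second is a local form of Jawerth's embedding, and we follow \cite{Vy}. Let $G=\sup_kG_k$ and let $G^\downarrow$ be the decreasing rearrangement of $G\chi_{Q_\nu}$. The $n$-th largest of the numbers $\inf_IG$ is at most $G^\downarrow(n2^{-kd-1})$. Grouping the $n$ with $2^{(k-i)d}\le n<2^{(k-i+1)d}$, we get
\[
\gamma_k(\nu)\lesssim\sum_{i=0}^k2^{-(k-i)d(1/p-1/2)}\,2^{-id/p}G^\downarrow(2^{-id-1}).
\]
Thus $\sum_k\gamma_k(\nu)^p\lesssim\int_{Q_\nu}G^p$. Now sum over $\nu$.
\end{proof}

\begin{lemma}\label{output}
(i) Let $|V_k|\le2^{-ks}c_k(\nu)$ on $Q_\nu$. Suppose that $V_k$ has spectrum in $\{|\xi|\approx2^k\}$, or that it has spectrum in $\{|\xi|\lesssim2^k\}$ and $s>0$. Then for all $0<p,t\le\infty$
\[
\Big\|\sum V_k\Big\|_{B_p^{s,t}}\lesssim\|c\|_{\ell^t_k(\ell^p_\nu)},\qquad\Big\|\sum V_k\Big\|_{F_p^{s,t}}\lesssim\|c\|_{\ell^p_\nu(\ell^t_k)}.
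\]
(ii) If $|V|\le c(\nu)$ on $Q_\nu$, then $\|V\|_{F_p^{0,2}}\lesssim\|c\|_{\ell^p}$.
\end{lemma}

\begin{proof}
On $Q_\nu$ we have $2^{is}|\Lambda_iV_k|\lesssim2^{(i-k)s}\sum_n\langle n\rangle^{-M}c_k(\nu+n)$. Also $\Lambda_iV_k=0$ unless $|k-i|\le C$, respectively $k\ge i-C$. This proves (i). Part (ii) is clear for $p>1$. For $p\le1$ it holds because $V\chi_{Q_\nu}$ is $c(\nu)$ times an $h^p$ atom of unit size.
\end{proof}

\subsection{A discrete inequality}
For $c\ge0$ on $\Z^d$ and $l\ge0$ put
\[
A_lc(\nu)=2^{-l\alpha}\Big(\sum_{|n-\nu|_\infty\le2^{l+2}}c(n)^2\Big)^{1/2}.
\]
These operators are uniformly bounded on $\ell^p$ and on $\ell^p_\nu(\ell^{\tq}_k)$. For $p<2$ this follows from $\ell^p\subset\ell^2$, and for $p\ge2$ from Minkowski's inequality applied to $c^2$.

\begin{lemma}\label{tree}
For $\epsilon_l\ge0$ we have $\|\sum_l\epsilon_lA_lc\|_{\ell^p}\lesssim\|\epsilon\|_{\ell^{v_0}}\|c\|_{\ell^p}$.
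\end{lemma}

\begin{proof}
For $p\le1$ or $p\ge2$ this is the ($p$-)triangle inequality. Let $1<p<2$, and let $\epsilon$ be finitely supported.

\emph{Reduction to dyadic cubes.} Take $2^{l_0}\ge16d$. Shift the dyadic grid by a uniformly random integer vector in $[0,2^L)^d$, with $L$ large. With probability at least $1/2$, the set $\{n:|n-\nu|_\infty\le2^{l+2}\}$ lies in the shifted cube of side $2^{l+l_0}$ containing $\nu$. By Minkowski's inequality it therefore suffices to prove
\begin{equation}\label{dyadic}
\Big\|\sum_Q\epsilon_Qb_Q|Q|^{-1/p}\chi_Q\Big\|_{\ell^p}\lesssim\|\epsilon\|_{\ell^p}\|c\|_{\ell^p(Q^0)},\qquad b_Q=\|c\|_{\ell^2(Q)}.
\end{equation}
Here $Q$ runs over the dyadic subcubes of a dyadic cube $Q^0\subset\Z^d$, and $\epsilon_Q=\epsilon_l$ if $Q$ has side $2^l$.

\emph{Decomposition into chains.} In each $Q$ that is not a point, choose one child $Q'$ with maximal $b_{Q'}$ and call it heavy. Call all other cubes, including $Q^0$, light. By concavity, with sums over the light children $R$ of $Q$,
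\[
b_Q^p=\Big(b_{Q'}^2+\sum_Rb_R^2\Big)^{p/2}\le b_{Q'}^p+\frac p2\sum_Rb_R^p .
\]
Summing over $Q$ and telescoping gives
\begin{equation}\label{light}
(1-p/2)\sum_{R\text{ light}}b_R^p\le\|c\|_{\ell^p(Q^0)}^p .
\end{equation}
For light $R$, let $\pi(R)$ consist of $R$, its heavy child, the heavy child of that cube, and so on. These chains partition the cubes, and $b_Q\le b_R$ for $Q\in\pi(R)$. By duality and \eqref{light}, inequality \eqref{dyadic} follows from
\begin{equation}\label{dual}
\sum_{R\text{ light}}\Big(\sum_{Q\in\pi(R)}\epsilon_Q|Q|^{1/p'}g_Q\Big)^{p'}\lesssim\|\epsilon\|_{\ell^p}^{p'}\|g\|_{\ell^{p'}}^{p'},\qquad g\ge0,
\end{equation}
where $g_Q$ is the mean of $g$ on $Q$.

\emph{Proof of \eqref{dual}.} Let $\mathcal P$ be the usual family of principal cubes. It contains $Q^0$ and, with each $P$, the maximal $Q\subset P$ such that $g_Q>2g_P$. These cover at most half of $P$, so $\sum_{P\in\mathcal P}|P|g_P^{p'}\lesssim\|\M g\|_{p'}^{p'}$. If $Q\in\pi(R)$, the smallest $P\in\mathcal P$ containing $Q$ satisfies $g_Q\le2g_P$, and it either contains $R$ or belongs to $\pi(R)$. Put $\epsilon_l^*=\sum_{i\le l}2^{-(l-i)d/p'}\epsilon_i$, so that $\|\epsilon^*\|_p\lesssim\|\epsilon\|_p$. The inner sum in \eqref{dual} is then at most a constant times
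\[
\epsilon_R^*|R|^{1/p'}\inf_R\M g+\sum_{P\in\mathcal P\cap\pi(R)}\epsilon_P^*|P|^{1/p'}g_P .
\]
Cubes of equal size are disjoint, so the first term contributes at most $\|\epsilon^*\|_{p'}^{p'}\|\M g\|_{p'}^{p'}$. This suffices because $p<p'$. The cubes of a chain have distinct sizes, so by H\"older's inequality the second term contributes at most $\|\epsilon^*\|_p^{p'}\sum_{P\in\mathcal P}|P|g_P^{p'}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Replacing $a$ by $\langle\xi\rangle^{-m}a$ and $f$ by $\langle D\rangle^mf$, we assume for the rest of the paper that $m=0$. Thus $s_1=\tau+\alpha$, and we write $s=s_2$. Note that \eqref{basic} implies
\begin{equation}\label{corner}
\lambda=\sigma\le0\quad\Longrightarrow\quad\lambda=s=\tau=0 .
\end{equation}
Normalize $\|a\|=\|f\|_{F_p^{s_1,q}}=1$ and put
\[
a_{j,l}=\Lambda_j^x\Lambda_l^\xi a,\qquad\epsilon_{j,l}=2^{j\lambda+l\mu}\|a_{j,l}\|_\infty,\qquad E_j=\|\{\epsilon_{j,l}\}_l\|_{\ell^v},
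\]
so that $\|E\|_{\ell^r}=1$. The operator $g\mapsto T_{[a_{j,l}]}(\omega_k*g)$ has a bounded kernel supported in $|x-y|\le2^{l+1}+1$. Applying it to the bounded function $g_k$ defines $T_{[a_{j,l}]}\Lambda_kf$. The spectrum of this function lies in $\operatorname{supp}\widehat{\phi_j}+\operatorname{supp}\widehat{\phi_k}$, as one sees by approximating $g_k$ by band-limited Schwartz functions. We set
\begin{equation}\label{series}
T_{[a]}f=\sum_{j,l,k}T_{[a_{j,l}]}\Lambda_kf,
\end{equation}
which agrees with the original definition for $f\in S$.

We shall bound all finite subsums of \eqref{series} uniformly. It follows that the series converges absolutely against each test function, hence in $S'$, and the Fatou property gives the theorem. So fix a finite subsum, and write it as $\sum_{j,k}U_{j,k}$ by summing first in $l$.

For a function $U$ let $U^{(k)}(x)=\sup_I|U|$, where $x\in I\in\D_k$.

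\begin{lemma}\label{key}
Let $c_{j,k}=\sum_l2^{-l(\mu-\alpha)}\epsilon_{j,l}A_l\gamma_k$. Then
\begin{equation}\label{K1}
|U_{j,k}|\lesssim2^{-j\lambda-k\tau}c_{j,k}(\nu)\quad\text{on }Q_\nu .
\end{equation}
If $j\le k$ and $2\le\varrho<\infty$, then
\begin{equation}\label{K2}
\big(\E_j(U_{j,k}^{(k)})^\varrho\big)^{1/\varrho}\lesssim2^{-j\lambda-k\tau}2^{-(k-j)d/\varrho}c_{j,k}(\nu)\quad\text{on }Q_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the restriction of $g_k$ to the union of the $Q_n$ with $|n-\nu|_\infty\le2^{l+2}$. On $Q_\nu$ the function $T_{[a_{j,l}]}\Lambda_kf$ equals
\[
U(x)=\int a_{j,l}(x,\xi)\widehat\omega(2^{-k}\xi)\widehat g(\xi)e^{2\pi ix\cdot\xi}d\xi .
\]
Put $B=\|a_{j,l}\|_\infty\|g\|_2$. Then $2^{kd/2}B=2^{-j\lambda-k\tau}2^{-l(\mu-\alpha)}\epsilon_{j,l}A_l\gamma_k(\nu)$. The Cauchy-Schwarz inequality gives $|U|\lesssim2^{kd/2}B$, and \eqref{K1} follows. In view of \eqref{K1}, it is enough to prove \eqref{K2} for $\varrho=2$. That is, we need $\E_j(U^{(k)})^2\lesssim2^{jd}B^2$.

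Tile the frequency space by cubes $R$ of side $2^j$, and split the integral accordingly as $U=\sum U_R$. The spectrum of $U_R$ lies in $5R$. Bernstein's inequality, the rapid decay of $\widehat\omega$ and the Cauchy-Schwarz inequality give
\[
2^{-k|\kappa|}\|\partial^\kappa U_R\|_\infty\lesssim_\kappa2^{jd/2}\|a_{j,l}\|_\infty\|\widehat g\|_{L^2(R)}.
\]
For $P\in\D_j$ take $\psi_P$ with $|\psi_P|\ge1$ on $P$, $\|\psi_P\|_2^2\lesssim|P|$ and spectrum in $B(0,2^j)$. The spectra of the functions $\psi_P\partial^\kappa U_R$ have bounded overlap. Therefore
\[
2^{-2k|\kappa|}\int_P|\partial^\kappa U|^2\lesssim2^{-2k|\kappa|}\sum_R\|\psi_P\partial^\kappa U_R\|_2^2\lesssim|P|2^{jd}B^2 .
\]
It remains to sum the Sobolev inequality $|I|\sup_I|U|^2\lesssim\sum_{|\kappa|\le d}2^{-2k|\kappa|}\int_I|\partial^\kappa U|^2$ over the cubes $I\in\D_k$ in $P$.
\end{proof}

By Lemma \ref{input} and Minkowski's inequality, $\|\Gamma\|_{\ell^{\max(p,\tq)}}\lesssim1$. Terms with a negative index are understood to be zero.

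\begin{lemma}\label{coef}
(i) $\|c_{j,k}\|_{\ell^p}\lesssim E_j\Gamma_k$.

(ii) If $\mu>\alpha$ or $p>2$, then $c_{j,k}\le E_jw_k$, where $\|w_k\|_{\ell^p}\lesssim\Gamma_k$. Moreover $\|w\|_{\ell^p_\nu(\ell^{\tq}_k)}\lesssim1$ if $\mu>\alpha$ or $\min(p,\tq)>2$.

(iii) If $\lambda=-\tau$ or $\lambda=\sigma$, then $\|\{c_{k+n,k}\}_k\|_{\ell^p_\nu(\ell^u_k)}\lesssim1$ uniformly in $n\in\Z$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{tree} and hypothesis (2). In (ii) take $w_k=\sum_l2^{-l(\mu-\alpha)}A_l\gamma_k$ if $\mu>\alpha$. If $\mu=\alpha$ and $p>2$, then $v\le1$, and we take $w_k=\sup_lA_l\gamma_k\lesssim(\M\gamma_k^2)^{1/2}$. Recall that in this case $p=\infty$ forces $\tq=\infty$.

If $\mu>\alpha$ or $\min(p,\tq)>2$, then (iii) follows from (ii) and H\"older's inequality. If $\mu=\alpha$ and $p\le2$, then $u\le p\le\tq$; for $p=2$ this uses (4) or (5). By Minkowski's inequality and (i), the quantity in (iii) is then $\lesssim\|\{E_{k+n}\Gamma_k\}\|_{\ell^u}\lesssim1$.

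There remains the case $\mu=\alpha$, $\tq=2<p<\infty$. Since $v\le1$, we have $c_{j,k}^2\le E_j\sum_l\epsilon_{j,l}(A_l\gamma_k)^2$. So for $g\ge0$
\[
\sum_\nu g\sum_k(c_{k+n,k}/E_{k+n})^2\lesssim\sum_\nu\M g\sum_k\gamma_k^2\lesssim\|g\|_{\ell^{(p/2)'}},
\]
with $0/0=0$. Hence $\{c_{k+n,k}/E_{k+n}\}$ is bounded in $\ell^p_\nu(\ell^2_k)$, and H\"older's inequality applies again.
\end{proof}

\subsection{The terms with $j\ge k+3$}\label{HL}
The function $V_j=\sum_{k\le j-3}U_{j,k}$ has spectrum in $\{|\xi|\approx2^j\}$. By \eqref{K1}, on $Q_\nu$,
\[
2^{js}|V_j|\lesssim C_j(\nu):=\sum_{k\le j-3}2^{j(s-\lambda)-k\tau}c_{j,k}(\nu).
\]
By Lemma \ref{output} it suffices to bound $C$ in $\ell^p_\nu(\ell^t_j)$.

If $\lambda>\max(s,\sigma)$, then $\|C_j\|_p$ decays geometrically. If $\tau<0$ and $\lambda=\sigma$, then $C_j=\sum_{n\ge3}2^{n\tau}c_{j,j-n}$, and we use Lemma \ref{coef}(iii) and $u\le t$.

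Finally let $\tau\ge0$ and $\lambda=s$. Then
\begin{equation}\label{sumG}
\sum_k(2^{-k\tau}\Gamma_k)^{\min(1,p)}\lesssim1,
\end{equation}
where for $\tau=0$ we use (3). Hence $\|C_j\|_p\lesssim E_j$. Since $r\le t$, this suffices when $r\le p$. If $r>p$, then $\tti>p$, so $\mu>\alpha$ or $p>2$. Lemma \ref{coef}(ii) gives $C_j\le E_j\sum_k2^{-k\tau}w_k$, which is bounded in $\ell^p_\nu(\ell^r_j)$ by \eqref{sumG}.

\subsection{The terms with $|j-k|\le2$}\label{HH}
Fix $|n|\le2$ and let $V=\sum_kU_{k+n,k}$. The $k$-th term has spectrum in $\{|\xi|\lesssim2^k\}$ and is $O(2^{-k(\lambda+\tau)}c_{k+n,k}(\nu))$ on $Q_\nu$. By \eqref{basic}, $\lambda+\tau\ge\max(s,0)$.

Suppose $\lambda+\tau>0$. Lemma \ref{output}(i) bounds $V$ in $B_p^{\lambda+\tau,\infty}$, which is enough if $s<\lambda+\tau$. If $s=\lambda+\tau$, then $\lambda=\sigma$, and Lemmas \ref{output}(i) and \ref{coef}(iii) bound $V$ in $F_p^{s,u}\subset F_p^{s,t}$.

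Suppose $\lambda+\tau=0$. Then $u\le1$, so $\|\sum_kc_{k+n,k}\|_p\lesssim1$. By Lemma \ref{output}(ii), $V$ is bounded in $F_p^{0,2}$. This space embeds in $F_p^{s,t}$, because either $s<0$, or $s=0$ and $t\ge2$.

\subsection{The terms with $j\le k-3$}
Here $V_k=\sum_{j\le k-3}U_{j,k}$ has spectrum in $\{|\xi|\approx2^k\}$. Put
\[
h=k-j,\qquad H_{j,k}=2^{ks}U_{j,k}^{(k)},\qquad H_k=\sum_{j\le k-3}H_{j,k},\qquad\widetilde c_{j,k}=2^{-j(\lambda-\sigma)}c_{j,k}.
\]
Then $2^{ks}|V_k|\le H_k$. Lemma \ref{key} says that on $Q_\nu$
\begin{equation}\label{K3}
(\E_jH_{j,k}^\varrho)^{1/\varrho}\lesssim2^{h(\sigma-d/\varrho)}\widetilde c_{j,k}(\nu),\qquad2\le\varrho\le\infty,
\end{equation}
where the left side means $H_{j,k}$ for $\varrho=\infty$. Taking $\varrho=\max(p,2)$, we get
\begin{equation}\label{scalar}
\|H_{j,k}\|_{L^p}\lesssim2^{-j(\lambda-\sigma)}2^{-h(\beta-\sigma)}E_j\Gamma_k .
\end{equation}
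If $\sigma<\min(\lambda,\beta)$, then $\|H_k\|_p$ decays geometrically and we are done by \eqref{annulus}. Two cases remain.

\subsubsection{The case $\sigma=\lambda<\beta$}
By \eqref{corner} we have $\lambda\ge0$, so $p<\infty$. We must bound $\{H_k\}$ in $L^p(\ell^t)$. Let $\varrho=\max(p,2,u)$. H\"older's and Minkowski's inequalities and \eqref{K3} give
\[
\|\{H_{k-h,k}\}_k\|_{L^p(Q_\nu;\ell^u)}\lesssim2^{h(\lambda-d/\varrho)}\|\{c_{k-h,k}(\nu)\}_k\|_{\ell^u}.
\]
If $\lambda<d/\varrho$, we apply Lemma \ref{coef}(iii) and sum in $h$.

By (5), the only other possibility is $p<u<t$ and $\lambda=d/u$. Then $\tq>p\ge2$ and $\tti>p$, so both assertions of Lemma \ref{coef}(ii) apply. It therefore suffices to show, for each $\nu$, that
\begin{equation}\label{local}
\|\{H_k\}\|_{L^p(Q_\nu;\ell^t)}\lesssim\|\{w_k(\nu)\}\|_{\ell^{\tq}}.
\end{equation}
By homogeneity let the right side be $1$. Put $x_j=E_j^{r/u}$ and $y_k=w_k(\nu)^{\tq/u}$, with $x_j=0$ if $r=\infty$ and $y_k=0$ if $\tq=\infty$. Then $\sum x_j^u+\sum y_k^u\le2$ and $E_jw_k(\nu)\le\max(x_j,y_k)$.

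Let $z_{j,k}=2^{hd/u}\max(x_j,y_k)$. For any set $\mathcal A$ of pairs with $z_{j,k}>0$ and any $2<\theta<\infty$, Lemma \ref{two}(i) and \eqref{K3} with $\varrho=2,\infty$ yield
\[
\sum_k\Big\|\sum_{j:(j,k)\in\mathcal A}H_{j,k}\Big\|_{L^\theta(Q_\nu)}^\theta\lesssim\sum_{\mathcal A}2^{-hd}z_{j,k}^\theta=\sum_{\mathcal A}\max(x_j,y_k)^uz_{j,k}^{\theta-u}.
\]
Apply this to $\mathcal A=\{z_{j,k}>1\}$ with $p<\theta<u$, and to $\mathcal A=\{0<z_{j,k}\le1\}$ with $u<\theta<t$. In both cases, the factors $z_{j,k}^{\theta-u}$ with $j$ fixed and $x_j\ge y_k$ are at most $1$ and belong to a geometric progression. The same holds with $k$ fixed and $x_j<y_k$. So the right side is $\lesssim\sum x_j^u+\sum y_k^u\le2$. Since $L^\theta(Q_\nu;\ell^\theta)\subset L^p(Q_\nu;\ell^t)$ for $p\le\theta\le t$, \eqref{local} follows.

\subsubsection{The case $\sigma=\beta$}
Let $\widetilde E_j=2^{-j(\lambda-\beta)}E_j$. Then $\|\widetilde E\|_{\ell^{r_0}}\lesssim1$, by (1) if $\lambda=\beta$ and trivially otherwise. We claim that
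\begin{equation}\label{single}
\|H_k\|_{L^p}\lesssim\Gamma_k .
\end{equation}
For $2<p<\infty$, \eqref{K3} and Lemma \ref{two}(i) give $\|H_k\|_p^p\lesssim\sum_j\|\widetilde c_{j,k}\|_p^p\lesssim\Gamma_k^p$. For other $p$, \eqref{K3} gives $\|H_k\|_p\lesssim\|\sum_j\widetilde c_{j,k}\|_p$. We then use Lemma \ref{coef}(ii) if $\mu>\alpha$, and Lemma \ref{coef}(i) with the ($p$-)triangle inequality if $\mu=\alpha$. This proves \eqref{single}.

By (1) we have $\tq\le p$, so $\|\Gamma\|_{\ell^p}\lesssim1$. Thus $\sum V_k$ is bounded in $B_p^{s,p}$, which settles $t\ge p$. From now on let $t<p$; then $p>2$ by (1).

\emph{Suppose $p=\infty$.} Then $\sigma=0$, and $\lambda>0$ by \eqref{corner} and (3). Choose a finite $\varrho\ge\max(2,t)$ with $d/\varrho<\lambda$. Summing \eqref{K3} in $j$ gives $\sup_\nu\|H_k\|_{L^\varrho(Q_\nu)}\lesssim2^{-kd/\varrho}$. Convolution with an $L^1$ function preserves such a bound, so it also holds for $2^{ks}\Lambda_kV$, where $V=\sum V_k$. Hence $\E_i|2^{ks}\Lambda_kV|^t\lesssim2^{-(k-i)dt/\varrho}$. Summing over $k\ge i$ bounds $V$ in $F_\infty^{s,t}$.

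\emph{Suppose $2<p<\infty$.} Put $\varrho=\max(2,t)<p$ and $\delta=d/\varrho-d/p>0$, and work on a fixed $Q_\nu$. For $0\le i\le k$ let $G_{i,j,k}=(\E_iH_{j,k}^\varrho)^{1/\varrho}$, so that $(\E_iH_k^t)^{1/t}\le\sum_jG_{i,j,k}$. For $j\ge i$, \eqref{K3} gives the pointwise bound $G_{i,j,k}\lesssim2^{-h\delta}\widetilde c_{j,k}(\nu)$. For $j<i$ it gives
\begin{align*}
\|G_{i,j,k}\|_\varrho&\lesssim2^{-(k-i)\delta}2^{(i-j)d(1/p-1/\varrho)}\widetilde c_{j,k}(\nu),\\
\|G_{i,j,k}\|_\infty&\lesssim2^{-(k-i)\delta}2^{(i-j)d/p}\widetilde c_{j,k}(\nu),
\end{align*}
where the second line uses $\E_i\le2^{(i-j)d}\E_j$ on nonnegative functions. By Lemma \ref{two}(i), the function $Z_{i,k}=\sum_{j<i}G_{i,j,k}$ satisfies
\[
\|Z_{i,k}\|_p^p\lesssim2^{-(k-i)\delta p}\sum_j\widetilde c_{j,k}(\nu)^p .
\]
By H\"older's inequality,
\[
\sup_i\Big(\sum_{k\ge i}Z_{i,k}^t\Big)^{p/t}\lesssim\sum_i\sum_{k\ge i}2^{(k-i)\delta p/2}Z_{i,k}^p .
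\]
Lemma \ref{two}(ii), with $Y_k=H_k^t$ and $\theta=p/t$, now gives
\[
\|\{H_k\}\|_{L^p(Q_\nu;\ell^t)}\lesssim\Big\|\Big\{\sum_{h\ge3}2^{-h\delta}\widetilde c_{k-h,k}(\nu)\Big\}_k\Big\|_{\ell^t}+\Big(\sum_{j,k}\widetilde c_{j,k}(\nu)^p\Big)^{1/p}.
\]
Take the $\ell^p$ norm in $\nu$. The last term contributes $\lesssim\|\widetilde E\|_p\|\Gamma\|_p\lesssim1$. If $\lambda>\beta$, the $\ell^p_\nu$ norm of the $k$-th entry in the first term decays geometrically. If $\lambda=\beta$, then $\lambda=\sigma$, and that term is bounded by Lemma \ref{coef}(iii) because $u\le t$. This proves Theorem \ref{main}.\qed

\section{\textbf{Proof of Theorem \ref{main2}}}\label{pf2}

Keep the notation of Section \ref{pf1}, now with $\|f\|_{B_p^{s_1,q}}=1$, so that $\|\Gamma\|_{\ell^q}\lesssim1$. Lemma \ref{key}, Lemma \ref{coef}(i) and the first assertion of Lemma \ref{coef}(ii) are unchanged. By H\"older's inequality,
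\begin{equation}\label{diag}
\|\{c_{k+n,k}\}\|_{\ell^u_k(\ell^p_\nu)}\lesssim\|\{E_{k+n}\Gamma_k\}\|_{\ell^u}\lesssim1\quad\text{uniformly in }n .
\end{equation}
The cases with geometric decay need no change.

For $j\ge k+3$ we must bound $C$ in $\ell^t_j(\ell^p_\nu)$. If $\tau<0$ and $\lambda=\sigma$, use \eqref{diag} and $u\le t$. If $\tau\ge0$ and $\lambda=s$, then (3) gives \eqref{sumG} and $r\le t$, so $\|C_j\|_p\lesssim E_j$ suffices.

For $|j-k|\le2$ and $s=\lambda+\tau>0$, use Lemma \ref{output}(i), \eqref{diag} and $u\le t$. If $\lambda+\tau=0$, then $u\le\min(1,p)$, so \eqref{diag} gives $\|\sum_kc_{k+n,k}\|_p\lesssim1$. Thus $V$ is bounded in $F_p^{0,2}\subset B_p^{0,\max(p,2)}$, which embeds in $B_p^{s,t}$ by (4).

For $j\le k-3$ we use \eqref{annulus}. If $\sigma=\lambda<\beta$, combine \eqref{scalar} with \eqref{diag} and $u\le t$. If $\sigma=\beta$, combine \eqref{single} with $q\le t$.\qed

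\section{\textbf{Proof of Theorems \ref{sharp} and \ref{sharp2}}}\label{pf3}

Let $(X,Y)$ be $(F_p^{\tau+\alpha,q},F_p^{s,t})$ or $(B_p^{\tau+\alpha,q},B_p^{s,t})$; we speak of the $F$-case and the $B$-case. Suppose that every $a\in\mathcal S^0_{0,0}(\lambda,\mu;r,v)$ satisfies an estimate $\|T_{[a]}f\|_Y\le C_a\|f\|_X$ on $S$. The symbol class is a quasi-Banach space continuously embedded in $S'(\R^{2d})$. So Baire's theorem and the Fatou property give
\begin{equation}\label{unif}
\|T_{[a]}f\|_Y\lesssim\|a\|\,\|f\|_X,\qquad f\in S .
\end{equation}
We derive all the conditions from \eqref{unif}. Below, $\epsilon$ and $\gamma$ are finitely supported nonnegative sequences and $N$ is a large integer.

Let $\varsigma_n=\pm1$, $n\in\mathbb N_0^d$, be the tensor product of Rudin-Shapiro sequences \cite{Ru}. Each dyadic block of such a sequence is, up to sign, the coefficient sequence of a Rudin-Shapiro polynomial. Hence
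\begin{equation}\label{RS}
\Big|\sum_{n\in I}\varsigma_ne^{2\pi in\cdot x}\Big|\le2^{d/2}|I|^{1/2}\quad\text{for every dyadic cube }I\subset\mathbb N_0^d .
\end{equation}

\subsection{Regularity in $\xi$}
Let $\vartheta\in C_c^\infty(B(0,1/4))$ be real and even, with $\|\vartheta\|_2=1$. A finite sum $f=\sum c_n\vartheta(\cdot-n)$ has quasi-norm $\approx\|c\|_{\ell^p}$ in both $X$ and $Y$. The upper bound follows from $|\Lambda_k\vartheta(x)|\lesssim2^{-kM}\langle x\rangle^{-M}$. The lower bound follows from $|c_n|=|\vartheta*f(n)|\lesssim\sum_k2^{-kM}\inf_{Q_n}f_k^*$.

Suppose that $a_l$ has $\xi$-spectrum in $\{|y|\approx2^l\}$ and that $|\partial_x^\kappa a_l|\lesssim_\kappa1$. Then $a=\sum_{l\ge1}2^{-l\mu}\epsilon_la_l$ satisfies $\|a\|\lesssim\|\epsilon\|_v$.

For $p<2$ take $f=\vartheta$ and
\[
a_l(x,\xi)=\widehat\vartheta(\xi)e^{-2\pi ix\cdot\xi}\sum_{2^l\le|n|<2^{l+1}}\vartheta(x-n).
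\]
Then $T_{[a_l]}f$ is the last sum, and \eqref{unif} gives $\|\{2^{l(\alpha-\mu)}\epsilon_l\}\|_p\lesssim\|\epsilon\|_v$.

For $p\ge2$ let $J=[0,2^N)^d\cap\Z^d$ and $f=\sum_{n\in J}\varsigma_n\vartheta(\cdot-n)$. For $1\le l\le N-2$ and $\nu\in J$ choose a dyadic cube $I_l(\nu)\subset J$ of side $2^l$ at distance between $2^l$ and $2^{l+2}$ from $\nu$. Put
\[
a_l(x,\xi)=2^{-ld/2}\widehat\vartheta(\xi)\sum_{\nu\in J}\vartheta(x-\nu)\sum_{n\in I_l(\nu)}\varsigma_ne^{2\pi i(n-x)\cdot\xi}.
\]
The required bounds on $a_l$ hold by \eqref{RS}, and $T_{[a_l]}f=2^{ld/2}\sum_{\nu\in J}\vartheta(\cdot-\nu)$. So $\sum_l2^{l(\alpha-\mu)}\epsilon_l\lesssim\|\epsilon\|_v$.

In both cases $\mu\ge\alpha$, and (2) holds.

\subsection{A testing inequality}
Suppose that $a_j$ has $x$-spectrum in $\{|\zeta|\approx2^j\}$ and that $|\partial_\xi^\kappa a_j|\lesssim_\kappa2^{l_j(|\kappa|-\mu)}$ for some $l_j\ge0$. Since $\mu>0$, we have $2^{l\mu}\|\Lambda_l^\xi a_j\|_\infty\lesssim2^{-\mu|l-l_j|}$. Hence
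\begin{equation}\label{norm}
\Big\|\sum_j2^{-j\lambda}\epsilon_ja_j\Big\|\lesssim\|\epsilon\|_r .
\end{equation}
Let $\mathbf e=(1,0,\dots,0)$ and $B_k=B(2^k\mathbf e,2^{k-3})$. For $j\ge0$ and $k\ge1$, call $g$ \emph{$(j,k)$-admissible} if
\[
g(x)=2^{-kd}\int b(x,\xi)e^{2\pi ix\cdot\xi}d\xi,
\]
where $b$ vanishes for $\xi\notin B_k$, has $x$-spectrum in $\{|\zeta|\approx2^j\}$, and satisfies $|\partial_\xi^\kappa b|\lesssim_\kappa\langle x\rangle^{-d-1}$.

Let $\bar q=q$ in the $B$-case. In the $F$-case let $\bar q=p$ for $p<2$ and $\bar q=\max(q,2)$ for $p\ge2$. In this section $1/u=1/r+1/\bar q$. This is the $u$ of the theorems, except in the $F$-case with $p=\infty$ and $\mu=\alpha$, to which we return at the end.

\begin{lemma}\label{testlemma}
If each $g_{j,k}$ is $(j,k)$-admissible or zero, then
\begin{equation}\label{test}
\Big\|\sum_{j,k}2^{-j\lambda-k\tau}\epsilon_j\gamma_kg_{j,k}\Big\|_Y\lesssim\|\epsilon\|_r\|\gamma\|_{\bar q}.
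\end{equation}
In the $B$-case, $g_{j,k}$ may be translated by an arbitrary vector depending only on $k$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B(\mathbf e,1/4))$ equal to $1$ on $B_0$. For $\theta_k\ge2^{-k}$ and $z_k\in\R^d$ define
\[
\widehat{f_k}(\xi)=2^{-kd}\eta(2^{-k}\xi)e^{i\Theta_k(\xi)},\qquad\Theta_k(\xi)=\pi2^{-k}\theta_k|\xi|^2-2\pi z_k\cdot\xi .
\]
By stationary and non-stationary phase,
\begin{equation}\label{chirp}
|f_k(z_k+x)|\lesssim(2^k\theta_k)^{-d/2}\chi_{\{\theta_k/2\le|x|\le2\theta_k\}}+(2^k\theta_k+2^k|x|)^{-M}.
\end{equation}
Let $b_{j,k}$ be the symbol belonging to $g_{j,k}$, and put
\[
f=\sum_k2^{-k\tau}\gamma_kf_k,\qquad a=\sum_{j,k}2^{-j\lambda}\epsilon_jb_{j,k}e^{-i\Theta_k}.
\]
Then $T_{[a]}f$ is the function in \eqref{test}. If $\theta_k,|z_k|\lesssim1$, then \eqref{norm} with $l_j=0$ gives $\|a\|\lesssim\|\epsilon\|_r$, since the $B_k$ are disjoint. Also $2^{k(\tau+\alpha)}|\Lambda_kf|=2^{k\alpha}\gamma_k|f_k|=:W_k$. It remains to choose $\theta_k$ and $z_k$ so that $\|f\|_X\lesssim\|\gamma\|_{\bar q}$.

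For $p<2$ take $\theta_k=2^{-k}$ and $z_k=0$. Where $|x|\approx2^{-i}$, $i\in\Z$, we have $W_k\lesssim2^{id/p}2^{-|k-i|d/p}\gamma_k$. This gives the bound in both cases.

For $p\ge2$ and $\bar q=q$ take $\theta_k=1$ and $z_k=0$, so that $W_k\lesssim\gamma_k\langle x\rangle^{-M}$.

In the $F$-case with $q<2\le p$, normalize $\|\gamma\|_2=1$ and take $\theta_k=\max(\gamma_k^{2/d},2^{-k/2})$. Then $\sum\theta_k^d\lesssim1$. Choosing the centers in order of decreasing $\theta_k$, we can make the balls $B(z_k,2\theta_k)$ disjoint with $|z_k|\lesssim1$, because at each step the forbidden centers fill a set of bounded measure. Now $W_k\lesssim\chi_{B(z_k,2\theta_k)}+2^{-k}\langle x\rangle^{-M}$, so $\|f\|_X\lesssim1$.

For the last assertion, translate $f_k$ and $b_{j,k}(\cdot,\xi)$ by the same vector. This affects neither the Besov norm of $f$ nor the bound for $\|a\|$.
\end{proof}

Fix $\psi\in S$ with $\psi\ge0$, $\psi\ge1$ on $Q_0$ and spectrum in $B(0,1/8)$. Fix an integer $h_0$ with $2^{h_0-3}\ge\sqrt d+2$. With $\mathbf 1=(1,\dots,1)$ and sums over $n\in[0,2^h)^d\cap\Z^d$, let
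\[
R_h(x)=2^{-hd/2}\sum_n\varsigma_ne^{2\pi in\cdot x},\qquad K_h(x)=\Big|2^{-hd}\sum_ne^{2\pi in\cdot(x-2^{-h-1}\mathbf 1)}\Big|^2 .
\]

\begin{lemma}
The following functions are $(j,k)$-admissible.
\begin{itemize}
\item[(a)] $\psi G$, if $j=k$ and $G$ is a trigonometric polynomial with $|G|\le2$ and spectrum in $B(0,2^{k-1})$.
\item[(b)] $\psi(x)e^{-2\pi i2^jx_1}$, if $j\ge k$.
\item[(c)] $2^{-hd/2}\psi(x)e^{2\pi i2^kx_1}R_{k-h_0}(x)$, if $k=j+h+h_0$ with $h\ge0$.
\item[(d)] $\psi(x)e^{2\pi i2^kx_1}K_h(2^jx)$, if $k=j+h+h_0$ with $h\ge0$.
\end{itemize}
The functions in (c) and (d) have spectrum in $B_k$.
\end{lemma}

\begin{proof}
Let $\eta_0\in C_c^\infty(B_0)$ have integral $1$. For a function $g$ in (a) or (b), take $b=g(x)e^{-2\pi ix\cdot\xi}\eta_0(2^{-k}\xi)$. The functions in (c) and (d) have the form
\[
2^{-hd}\psi(x)\sum_{|n|_\infty<2^h}e^{2\pi ix\cdot\xi_n}G_n(x),\qquad\xi_n=2^k\mathbf e+2^jn,
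\]
where $|G_n|\lesssim1$ and $G_n$ has spectrum in $[0,2^j)^d$. For (c) this is \eqref{RS} on cubes of side $2^j$. For (d) the $G_n$ are constants of modulus at most $1$. Take
\[
b(x,\xi)=2^{h_0d}\psi(x)\sum_ne^{2\pi ix\cdot(\xi_n-\xi)}G_n(x)\,\eta_0(2^{-j}(\xi_n-\xi)).
\]
The terms have disjoint $\xi$-supports inside $B_k$. The $x$-spectrum lies in $B_j+[0,2^j)^d+B(0,1/8)$, where $|\zeta|\approx2^j$.
\end{proof}

From now on $\epsilon$ and $\gamma$ in \eqref{test} are the indicator sequences of the values of $j$ and $k$ that occur. We use one more elementary fact. Suppose $N$ functions on $Q_0$ are uniformly bounded and have $L^2$ norms $\gtrsim1$. Then each has $L^p$ norm $\gtrsim1$. Moreover, at every point of a set of measure $\gtrsim1$, a fixed proportion of them have modulus $\gtrsim1$. So all their mixed norms with index $\ell^t$ are $\gtrsim N^{1/t}$. This applies to the $R_h$ and to cosines.

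\subsection{Regularity in $x$}\label{regx}
\emph{The bound $\lambda\ge s$ and condition (3).} Use (b) with $k=1$ and $1\le j\le N$. Then $\|\{2^{j(s-\lambda)}\}_{j\le N}\|_t\lesssim N^{1/r}$. So $\lambda\ge s$, and $r\le t$ in case of equality.

If $\lambda=s$ and $\tau=0$, use (b) with $j=N$ and $1\le k\le N$. This gives $N\lesssim N^{1/\bar q}$, so $\bar q\le1$, which in the $F$-case means $p\le1$. In the $B$-case, translating the terms far apart also gives $N^{1/p}\lesssim N^{1/q}$.

\emph{The bound $\lambda\ge-\tau$ and condition (4).} Use (a) with $G=1$ and $1\le j=k\le N$. Then $\sum_{k\le N}2^{-k(\lambda+\tau)}\lesssim N^{1/u}$. So $\lambda\ge-\tau$, and $u\le1$ in case of equality. In the $B$-case, translations then also give $u\le p$.

Suppose moreover that $s=0$. Then (a) with one large $k$ shows that $\|\psi G\|_Y\lesssim1$ for all trigonometric polynomials with $|G|\le2$. The Riesz product
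\[
G=\prod_{n=1}^N\big(1+iN^{-1/2}\cos(2\pi2^{4n}x_1)\big)
\]
satisfies $|G|\le\sqrt e$ and $|\Lambda_{4n}(\psi G)|\ge N^{-1/2}\psi\,|\cos(2\pi2^{4n}x_1)|$. Hence $t\ge2$. In the $B$-case let $N=2^{hd}$, let $y_1,\dots,y_N$ enumerate $2^{-h}\Z^d\cap Q_0$, and take
\[
G=\sum_{n=1}^Ne^{2\pi i2^{n+h+h_0}x_1}K_h(x-y_n).
\]
Here $|G|\le\sum_nK_h(x-y_n)=1$ and $\|\psi G\|_Y\gtrsim N^{1/t-1/p}$. Hence $t\ge p$.

\emph{The bound $\lambda\ge\sigma$ and the first part of (5).} Use (b) with $1\le j=k\le N$. Then $\|\{2^{k(\sigma-\lambda)}\}_{k\le N}\|_t\lesssim N^{1/u}$. So $\lambda\ge\sigma$, and $u\le t$ in case of equality.

\subsection{Condition (1) and the second part of (5)}\label{order}
Let $\Omega_{j,h}$ be the set of $x\in Q_0$ such that the binary digits $j+1,\dots,j+h$ of every coordinate vanish. Then $|\Omega_{j,h}|=2^{-hd}$ and $K_h(2^jx)\gtrsim\chi_{\Omega_{j,h}}(x)$. Let $V$ denote the function on the left of \eqref{test}. When only functions (d) are used, positivity gives
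\begin{equation}\label{lower}
2^{ks}|\Lambda_kV|\gtrsim\sum_j2^{j(\sigma-\lambda)}2^{h\sigma}\chi_{\Omega_{j,h}},\qquad h=k-j-h_0,
\end{equation}
with the sum over those $j$ for which the pair $(j,k)$ is used.

\emph{The order.} Take $j=0$ and $1\le h\le N$. For $p\le2$ use (c). Then $2^{ks}|\Lambda_kV|\approx2^{h(\sigma-\beta)}\psi|R_h|$. So $\sigma\le\beta$, and $\bar q\le t$ in case of equality.

For $p\ge2$ use (d). Since $\Omega_{0,h}=[0,2^{-h})^d$, \eqref{lower} again gives $\sigma\le\beta$. In case of equality we get $q\le t$ in the $B$-case. In the $F$-case with $p<\infty$ we get $\bar q\le p$, because $\|\sup_{h\le N}2^{hd/p}\chi_{\Omega_{0,h}}\|_p\gtrsim N^{1/p}$. This proves the first part of (1).

\emph{The case $\lambda=\sigma=\beta$.} Take the single value $k=N+h_0$ and $1\le j\le N$. For $p\le2$ use (c). All $N$ terms of $V$ coincide, and $2^{ks}|V|\approx N\psi|R_N|$. So $r\le1$.

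For $p>2$ use (d). The right side of \eqref{lower} is $\sum_{h<N}2^{hd/p}\chi_{\Omega_{N-h,h}}$. Its $L^p$ norm is at least $N^{1/p}$ if $p<\infty$, and equals $N$ if $p=\infty$. So $r\le p$, respectively $r\le1$.

\emph{The $F$-case with $\lambda=\sigma$ and $u>p$.} Here $2\le p<\infty$. Fix $h\ge1$, let $N=2^{hd}$, and use (d) with $j=h,2h,\dots,Nh$. The sets $\Omega_{j,h}$ are independent and have measure $1/N$, so their union has measure at least $1-1/e$. Thus $2^{h\lambda}\lesssim N^{1/u}$ for all $h$, which means $\lambda\le d/u$.

Suppose that $\lambda=d/u$ and $t=u$. If $u=\infty$, then $\lambda=s=\tau=0$ by \eqref{corner}, which contradicts (3). If $u<\infty$, use (d) with all $1\le j\le N$ and $1\le h\le L$, where $L\le N$. Since $u>1$, \eqref{lower} and \eqref{test} give
\[
\Big\|\Big(\frac1N\sum_{j=1}^N\sum_{h=1}^L2^{hd}\chi_{\Omega_{j,h}}\Big)^{1/u}\Big\|_{L^p(Q_0)}\lesssim1 .
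\]
By the ergodic theorem for $x\mapsto2x\bmod1$, the expression in parentheses tends to $L$ almost everywhere as $N\to\infty$. Fatou's lemma gives $L^{1/u}\lesssim1$ for all $L$, a contradiction. So $\lambda=d/u$ forces $u<t$.

\subsection{The additional restrictions when $\mu=\alpha$}
Let $p\le2$ and $\mu=d/p$. In the proof of Lemma \ref{testlemma}, replace $b_{j,k}$ by
\[
2^{-jd/p}\sum_{2^j\le|n|<2^{j+1}}b_{j,k}(x-n,\xi)e^{-2\pi in\cdot\xi}.
\]
Now \eqref{norm} applies with $l_j=j$. So \eqref{test} remains true when $\psi$ in (b) and (c) is replaced by
\[
\Psi_j=2^{-jd/p}\sum_{2^j\le|n|<2^{j+1}}\psi(\cdot-n).
\]
We have $\Psi_j\ge2^{-jd/p}$ on $\approx2^{jd}$ cubes $Q_n$, and these cubes are different for different $j$. Therefore
\[
\Big\|\sup_{j\le N}\Psi_j\Big\|_p\gtrsim N^{1/p},\qquad\Big\|R_N\sum_{j\le N}\Psi_j\Big\|_p\gtrsim N^{1/p}.
\]
Repeat the first and the last test of Section \ref{regx}. In the $F$-case they give $r\le p$ if $\lambda=s$, and $u\le p$ if $\lambda=\sigma$. So (3) and (5) hold with $\tti$. The test for $\lambda=\sigma=\beta$ in Section \ref{order} gives $r\le p$ in both cases. This completes the proof that $r\le r_0$.

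Finally consider the $F$-case with $p=\infty$ and $\mu=d/2$, where the $u$ of Theorem \ref{main} equals $r$. Condition (5) is vacuous, since $\lambda=\sigma\le0$ is excluded by \eqref{corner} and (3). It remains to show that $\lambda=-\tau$ implies $r\le1$. Take $\theta_k=2^k$ and $z_k=0$ in the definition of $f_k$, and let $b_{k,k}$ be the symbol for (a) with $G=1$. Put
\[
f=\sum_{k=1}^N2^{-k\tau+kd/2}f_k,\qquad a=\sum_{k=1}^N2^{-k\lambda-kd/2}b_{k,k}e^{-i\Theta_k}.
\]
By \eqref{chirp}, $2^{k(\tau+\alpha)}|\Lambda_kf|\lesssim\chi_{\{2^{k-1}\le|x|\le2^{k+1}\}}+2^{-k}$, so $\|f\|_X\lesssim1$. By \eqref{norm} with $l_j=j$, we have $\|a\|\lesssim N^{1/r}$. Since $T_{[a]}f=N\psi$, \eqref{unif} gives $r\le1$. This proves Theorems \ref{sharp} and \ref{sharp2}.\qed

\end{document}
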